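\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{Ghost-free source of black bounces in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black bounces violate the null energy condition, and their usual source in general relativity contains a phantom scalar field. We show that the phantom is not needed. We give an explicit Lagrangian for four minimally coupled cubic Galileons, with second-order field equations, that has a prescribed metric as an exact solution. Its linear perturbations are exactly equivalent to those of an Einstein--sigma model with a positive-definite target metric, so all six modes have positive kinetic energy and propagate on the light cone. The method applies to every globally hyperbolic spacetime, and to black bounces across their horizons and throat. The couplings are given in closed form for the Simpson--Visser and Bardeen-type metrics. For black bounces without horizons we also prove that the source can be chosen so that the perturbations have a positive conserved energy. These traversable wormholes are linearly stable in all multipoles and at all wavelengths.
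\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

In general relativity, a converging bundle of light rays can expand again without reaching a caustic only if the null energy condition (NEC) is violated. Such a violation is therefore required at the throat of a traversable wormhole \cite{MT}. The simplest field that provides it is a phantom scalar \cite{Ellis}, whose excitations are ghosts: they carry negative kinetic energy.

Black bounces, introduced by Simpson and Visser \cite{SV} and generalized in \cite{Lobo}, have a throat that may be exposed or hidden by a horizon. They solve the Einstein equations with a phantom scalar and nonlinear electrodynamics \cite{BW,Canate}, and a partly phantom scalar extends this to any static spherical metric \cite{Bronnikov}. Rodrigues and Silva \cite{RS} gave a general reconstruction of this source and applied it to the Simpson--Visser and Bardeen-type metrics. They also proved that, in this class of theories, the scalar must be phantom when the radial NEC fails.

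More recent sources use a three-form together with a scalar that is phantom at the bounce \cite{threeform}, an exotic thin shell \cite{shell}, or an exotic Einstein cluster \cite{cluster}. Other works modify the gravitational action \cite{Mazza}. The ghost is not the only difficulty. Bronnikov, Ibadov and Kunz \cite{BIK} found growing spherical modes of the Simpson--Visser black holes and wormholes with the phantom and electromagnetic source.

Galileon fields can violate the NEC without ghosts \cite{KGB}. However, no-go theorems exclude stable spherical wormholes for cubic Galileons \cite{Rubakov}, for cubic Galileons with an extra scalar \cite{KM}, and in Horndeski theory \cite{EM}. Beyond Horndeski theory, ghosts and gradient instabilities can be avoided, but those constructions left tachyonic instabilities undecided \cite{Franciolini,MRV}. In another approach, an arbitrary metric is generated by a sigma model whose four scalars are the coordinates, and the resulting ghosts are frozen by Lagrange multipliers \cite{NN}.

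Here we obtain sources in which every field propagates and none is a ghost. We start from the sigma model of \cite{NN}, without the multipliers. As in the effective theory of NEC violation \cite{Creminelli}, we add terms that change the perturbations but not the background, and we take them from the multi-Galileon class \cite{PS,AMM}. The new step is to choose these terms so that the perturbations coincide with those of an ordinary theory on a conformally related spacetime.

Section \ref{S:general} constructs the source and proves the absence of ghosts. Sections \ref{S:SV} and \ref{S:BT} treat the two models of \cite{RS}. Section \ref{S:EC} discusses the NEC and proves the stability of the wormholes. Section \ref{S:conclusion} gives our conclusions and the limits of the results.

We use the signature $(-,+,+,+)$ and omit the overall factor $1/16\pi G$ from all actions. The symbol $\simeq$ denotes equality up to a divergence.

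\section{General Solution}\label{S:general}

\subsection{Action and field equations}

Let $b$ be the smooth Lorentzian metric that we want to generate, and let $\omega$ and $\lambda$ be smooth functions on the same manifold. The matter consists of four scalars $\phi^A$ with values in a copy of this manifold. We denote by $\Gamma^A_{BC}$ and $\mathcal R_{AB}$ the connection and Ricci tensor of $b$, and by $\omega_A$ and $\omega_{AB}$ the gradient and Hessian of $\omega$ with respect to $b$. All of these are fixed functions of $\phi$, in the same sense as a potential $V(\phi)$. Capital indices are moved with $b_{AB}(\phi)$.

With the dynamical metric $g$, we define
\begin{align}
X^{AB}&=g^{\mu\nu}\partial_\mu\phi^A\partial_\nu\phi^B, & Y^{AB}&=X^{AB}-b^{AB}, & Y&=Y^A{}_A,\nonumber\\
Z^A&=\Box_g\phi^A+\Gamma^A_{BC}X^{BC}, & J_A&=Y_{AB}\omega^B+\tfrac12Y\omega_A, & \mu&=\omega^A{}_A+\omega^A\omega_A+2\lambda.
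\end{align}
The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[R-\mathcal R_{AB}X^{AB}+J_AZ^A+\frac12J_AJ^A+\omega_{AB}Y^{AC}Y^B{}_C-\frac{\mu}{4}\left(Y^{AB}Y_{AB}-\frac12Y^2\right)\right].\label{action}
\end{equation}
The matter terms do not contain the curvature of $g$. Second derivatives occur in them only through $J_A\Box_g\phi^A$, and
\begin{equation}
B_{ABC}\equiv\frac{\partial J_A}{\partial X^{BC}}=\tfrac12\left(b_{AB}\omega_C+b_{AC}\omega_B+b_{BC}\omega_A\right)
\end{equation}
is totally symmetric. This is the multi-Galileon condition for second-order field equations \cite{PS,AMM}. Indeed, the stress tensor has at most second derivatives. The third derivatives in the scalar equations combine into $2B_{ABC}\nabla^\nu\phi^B(\Box_g\nabla_\nu-\nabla_\nu\Box_g)\phi^C$, which is a Ricci term.

The configuration
\begin{equation}
g=b,\qquad \phi^A=x^A\label{bg}
\end{equation}
has $Y^{AB}=0$ and $Z^A=0$. The last four terms of \eqref{action} are quadratic in these quantities, so they do not contribute to the first variation. The first two terms give $R_{\mu\nu}=\mathcal R_{AB}\partial_\mu\phi^A\partial_\nu\phi^B$, which holds. The scalar equations follow from diffeomorphism invariance, because $\partial_\mu\phi^A$ is invertible. Thus \eqref{bg} is an exact solution for any $\omega$ and $\lambda$.

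\subsection{Linear perturbations}

We now identify the two kinds of indices, and $\nabla$ and all contractions refer to $b$. For $g=b+\delta g$ and $\phi^A=x^A+\pi^A$, the quadratic action depends only on the gauge-invariant tensor
\begin{equation}
h_{\mu\nu}=\delta g_{\mu\nu}-2\nabla_{(\mu}\pi_{\nu)}.
\end{equation}
We can therefore compute it in the gauge $\pi=0$. Let
\begin{equation}
h=h^\mu{}_\mu,\quad w_\mu=h_{\mu\nu}\omega^\nu,\quad j_\mu=w_\mu+\tfrac12h\,\omega_\mu,\quad z_\mu=\nabla^\nu h_{\mu\nu}-\tfrac12\nabla_\mu h,\quad G=h^{\mu\nu}h_{\mu\nu}-\tfrac12h^2 .
\end{equation}
To first order, $Y^{\mu\nu}=-h^{\mu\nu}$, $J_\mu=-j_\mu$ and $Z_\mu=-z_\mu$.

In this gauge the first two terms of \eqref{action} are $\sqrt{-g}\,g^{\mu\nu}(R_{\mu\nu}-\mathcal R_{\mu\nu})$. Up to a divergence, this is Rosen's Lagrangian \cite{Rosen}, which is quadratic in the difference of the two connections. Its second-order part is $\sqrt{-b}\,\langle\Delta,\Delta\rangle$, where
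\begin{equation}
\langle\Delta,\Delta\rangle=\Delta_{\alpha\mu\beta}\Delta^{\beta\mu\alpha}-\Delta^{\alpha\mu}{}_\mu\Delta^\beta{}_{\alpha\beta},\qquad
\Delta_{\alpha\mu\nu}=\nabla_{(\mu}h_{\nu)\alpha}-\tfrac12\nabla_\alpha h_{\mu\nu}.
\end{equation}
Hence
\begin{equation}
S^{(2)}=\int d^4x\sqrt{-b}\left[\langle\Delta,\Delta\rangle+j^\mu z_\mu+\tfrac12j^\mu j_\mu+\omega_{\mu\nu}h^{\mu\alpha}h^\nu{}_\alpha-\tfrac14\mu G\right].\label{S2}
\end{equation}

We compare this with the auxiliary Einstein--sigma model
\begin{equation}
\hat S=\int d^4x\sqrt{-\hat g}\left[\hat R-H_{AB}(\hat\phi)\,\hat g^{\mu\nu}\partial_\mu\hat\phi^A\partial_\nu\hat\phi^B-2U(\hat\phi)\right],\label{aux}
\end{equation}
whose target metric and potential are
\begin{equation}
H_{AB}=\mathcal R_{AB}-2\omega_{AB}+2\omega_A\omega_B+\lambda b_{AB},\qquad
e^{2\omega}U=-\lambda-\omega^A{}_A-2\omega^A\omega_A.\label{H}
\end{equation}
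The Ricci tensor of $\hat b=e^{2\omega}b$ equals $H+U\hat b$. Therefore $\hat g=\hat b$, $\hat\phi^A=x^A$ solves the equations of \eqref{aux}. In the gauge $\hat\phi^A=x^A$, the Lagrangian is
\begin{equation}
\sqrt{-\hat g}\left[\hat g^{\mu\nu}\left(R_{\mu\nu}[\hat g]-R_{\mu\nu}[\hat b]\right)+U\left(\hat b_{\mu\nu}\hat g^{\mu\nu}-2\right)\right].\label{auxunit}
\end{equation}

Set $\hat g_{\mu\nu}=\hat b_{\mu\nu}+e^{\omega}h_{\mu\nu}$. The second-order part of the last term of \eqref{auxunit} is $\frac12\sqrt{-b}\,e^{2\omega}UG$. By the conformal transformation law of the connection, the first-order change of the connection of $\hat g$ is $e^{-\omega}(\Delta+\Theta)^\alpha{}_{\mu\nu}$, with
\begin{equation}
\Theta_{\alpha\mu\nu}=b_{\mu\nu}w_\alpha-\tfrac12\left(\omega_\alpha h_{\mu\nu}+\omega_\mu h_{\nu\alpha}+\omega_\nu h_{\alpha\mu}\right).
\end{equation}
The powers of $e^\omega$ cancel in the Rosen term, so
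\begin{equation}
\hat S^{(2)}=\int d^4x\sqrt{-b}\left[\langle\Delta+\Theta,\Delta+\Theta\rangle+\tfrac12e^{2\omega}UG\right].\label{Shat2}
\end{equation}
The traces are
\begin{equation}
\Delta_{\alpha\mu}{}^\mu=z_\alpha,\quad \Delta^\beta{}_{\alpha\beta}=\tfrac12\nabla_\alpha h,\quad
\Theta_{\alpha\mu}{}^\mu=3w_\alpha-\tfrac12h\,\omega_\alpha,\quad \Theta^\beta{}_{\alpha\beta}=-\tfrac12h\,\omega_\alpha .
\end{equation}
With them, the cross term and the square of $\Theta$ are
\begin{align}
2\langle\Delta,\Theta\rangle&=-\tfrac14\omega^\alpha\nabla_\alpha G-\omega^\mu h^{\alpha\beta}\nabla_\alpha h_{\mu\beta}-\tfrac12w^\alpha\nabla_\alpha h+\tfrac12h\,\omega^\alpha z_\alpha\nonumber\\
&\simeq j^\mu z_\mu+\omega_{\mu\nu}h^{\mu\alpha}h^\nu{}_\alpha+\tfrac14\omega^\alpha{}_\alpha G,\\
\langle\Theta,\Theta\rangle&=\tfrac12w^\mu w_\mu+\tfrac12h\,\omega^\mu w_\mu+\tfrac14\omega^\alpha\omega_\alpha\left(3h^{\mu\nu}h_{\mu\nu}-h^2\right)
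=\tfrac12j^\mu j_\mu+\tfrac34\omega^\alpha\omega_\alpha G.
\end{align}
The total coefficient of $G$ in \eqref{Shat2} is $\frac14\omega^\alpha{}_\alpha+\frac34\omega^\alpha\omega_\alpha+\frac12e^{2\omega}U=-\frac14\mu$. Comparing with \eqref{S2}, we obtain $\hat S^{(2)}=S^{(2)}$.

In an arbitrary gauge, we define
\begin{equation}
\hat\pi^A=e^{-\omega}\pi^A,\qquad \delta\hat g_{\mu\nu}=e^\omega\tilde h_{\mu\nu},\qquad
\tilde h_{\mu\nu}=\delta g_{\mu\nu}-2\omega_{(\mu}\pi_{\nu)}+2b_{\mu\nu}\,\omega_\alpha\pi^\alpha.\label{map}
\end{equation}
This change of variables is invertible and contains no derivatives of the perturbations. It gives $\delta\hat g_{\mu\nu}-(\pounds_{\hat\pi}\hat b)_{\mu\nu}=e^\omega h_{\mu\nu}$, so the two quadratic actions agree without gauge fixing. The sigma model has no two-derivative mixing between the metric and the scalars. The two-derivative part of our quadratic Lagrangian is therefore
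\begin{equation}
\sqrt{-b}\left[\langle\Delta[\tilde h],\Delta[\tilde h]\rangle-H_{AB}\,b^{\mu\nu}\partial_\mu\pi^A\partial_\nu\pi^B\right].\label{principal}
\end{equation}
The first term is the usual graviton kinetic term, and the second describes four scalars with kinetic matrix $H$. We have proved the following result.

\medskip
\textit{\textbf{Theorem 1}: The configuration \eqref{bg} solves the field equations of \eqref{action}. Under the map \eqref{map}, its quadratic action equals that of \eqref{aux} around $e^{2\omega}b$, up to boundary terms. If $H$ is positive definite, the two graviton polarizations and the four scalars have nondegenerate positive kinetic terms, and their characteristic cone is the light cone of $b$. There is then no ghost, gradient instability or superluminal propagation on this solution.}

\subsection{Positivity of the kinetic matrix}

It remains to choose $\omega$ and $\lambda$ so that $H>0$. In the advanced time $v=t+\int dr/f$, a black bounce has the metric
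\begin{equation}
b=b_2+\Sigma(r)^2d\Omega^2,\qquad b_2=-f(r)dv^2+2\,dv\,dr,\qquad (v,r)\in\mathbb R^2.\label{BB}
\end{equation}
This chart covers both asymptotic regions, the horizons between them, and the throat. We assume that $f$ and $\Sigma>0$ are smooth and that
\begin{equation}
f,\quad f',\quad f'',\quad 1/\Sigma,\quad \Sigma'/\Sigma,\quad \Sigma''/\Sigma\qquad\text{are bounded}.\label{bounded}
\end{equation}
After a constant rescaling of $v$ and $r$, we may suppose that $f\le1$.

Let $\tau=v-r$ and $\omega=C\tau$, where $C>0$ is constant. The Ricci tensor and the Hessian are
\begin{align}
\mathcal R_{AB}dx^Adx^B&=-\frac{2\Sigma''}{\Sigma}dr^2-\left(\frac{f''}{2}+\frac{f'\Sigma'}{\Sigma}\right)b_2+\left[1-(f\Sigma\Sigma')'\right]d\Omega^2,\label{ricci}\\
\omega_{AB}dx^Adx^B&=-\tfrac12Cf'\left(dv^2+b_2\right)+C(1-f)\Sigma\Sigma'\,d\Omega^2.\label{hess}
\end{align}
We choose
\begin{equation}
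\lambda=C^2-Cf'+\frac{f''}{2}+\frac{f'\Sigma'}{\Sigma},\quad\text{so that}\quad
\mu=C^2f+C\left[\frac{2(1-f)\Sigma'}{\Sigma}-3f'\right]+f''+\frac{2f'\Sigma'}{\Sigma}.\label{lambda}
\end{equation}
Since $b_2+2d\tau^2=d\tau^2+dr^2+(1-f)dv^2$, we find
\begin{equation}
H=C^2\left[d\tau^2+dr^2+(1-f)dv^2\right]+Cf'dv^2-\frac{2\Sigma''}{\Sigma}dr^2+\left(C^2-CA_1+A_0\right)\Sigma^2d\Omega^2,\label{HBB}
\end{equation}
where
\begin{equation}
A_1=f'+\frac{2(1-f)\Sigma'}{\Sigma},\qquad A_0=\frac{f''}{2}+\frac{1-f(\Sigma\Sigma')'}{\Sigma^2}.
\end{equation}
Because $dv^2\le2(d\tau^2+dr^2)$, the matrix $H$ is positive definite whenever
\begin{equation}
C^2>2C|f'|+2|\Sigma''|/\Sigma\qquad\text{and}\qquad C^2>CA_1-A_0.\label{Ccond}
\end{equation}
By \eqref{bounded}, both inequalities hold for all $r$ once $C$ is large enough.

We next drop all symmetry and assume only that $b$ is globally hyperbolic. With $W=e^{-\omega}$, Eq.~\eqref{H} gives, for a null vector $\ell$,
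\begin{equation}
\tfrac12W\,H(\ell,\ell)=\ell^\mu\ell^\nu\left(\nabla_\mu\nabla_\nu W+\tfrac12\mathcal R_{\mu\nu}W\right).\label{null}
\end{equation}
It suffices to make this positive for all null $\ell\neq0$. Indeed, by Finsler's lemma \cite{Finsler}, a quadratic form that is positive on the nonzero null vectors of $b$ becomes positive definite after adding a suitable multiple of $b$. The admissible multiples form an open interval at each point, so a partition of unity yields a smooth $\lambda$.

Positivity of \eqref{null} means that $e^{2\omega}b$ obeys the strict NEC. Conformal factors that enforce the NEC were constructed in \cite{BE,Muller}; in particular, M\"uller obtained one for every spatially compact globally hyperbolic spacetime. We prove directly the version needed here. We use the fact that a globally hyperbolic spacetime has a smooth function, with timelike gradient, that increases from $-\infty$ to $+\infty$ along every inextendible causal curve \cite{BS}.

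Let $t$ be such a function. Given a point $x$, choose $o$ with $x\in I^+(o)$. The region $I^+(o)$ is itself globally hyperbolic, so it has such a function $s$, and we can arrange $s(x)>0$.

The set $\{s\ge0\}$ is closed in the whole spacetime. To see this, take $y\in\partial I^+(o)$. A future timelike curve from $y$ is past inextendible in $I^+(o)$, so it contains a point with $s<0$. The chronological past of that point is a neighborhood of $y$ that misses $\{s\ge0\}$. Each set $\{s\ge0,\ t\le t_0\}$ is thus a closed subset of the compact set $J^+(o)\cap\{t\le t_0\}$, and is compact.

Define the smooth function $W_x=\exp[F(t)-1/s]$ where $s>0$, and $W_x=0$ elsewhere, with $F',F''\ge0$. Let a dot denote the affine derivative along a null geodesic, normalized by $\dot t=1$ at the point considered. Where $s>0$,
\begin{equation}
\frac{\ddot W_x}{W_x}=\left(F'+\frac{\dot s}{s^2}\right)^2+F''+F'\ddot t+\frac{\ddot s}{s^2}-\frac{2\dot s^2}{s^3}.
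\end{equation}
On each of the compact sets above, $\dot s$ lies between two positive constants, and $\ddot s$, $\ddot t$ and $\mathcal R(\ell,\ell)$ are bounded. Hence $\dot s^2/s^4-2\dot s^2/s^3+\ddot s/s^2$ is bounded below there. It follows that
\begin{equation}
\frac{\ddot W_x}{W_x}+\frac12\mathcal R(\ell,\ell)\ge F'^2-K(t)\left(F'+1\right),
\end{equation}
where $K\ge0$ is a nondecreasing function independent of $F$. We choose $F'>K+1$. The right side of \eqref{null}, evaluated on $W_x$, is then positive where $W_x>0$ and zero elsewhere.

Countably many of the sets $\{W_{x_i}>0\}$ cover the spacetime. Take $W=\sum_ic_iW_{x_i}$, with $c_i>0$ so small that the series converges with all derivatives on compact sets. Then $W>0$, and \eqref{null} is positive because its right side is linear in $W$. This completes the proof of the second result.

\medskip
\textit{\textbf{Theorem 2}: Functions $\omega$ and $\lambda$ with $H>0$, and hence a ghost-free luminal source \eqref{action}, exist for (i) every globally hyperbolic spacetime and (ii) every black bounce \eqref{BB} that satisfies \eqref{bounded}. In case (ii) the couplings are smooth for all $r$, and are invariant under shifts of $\phi^v$ and rotations of the target sphere.}
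\medskip

Case (i) includes every globally hyperbolic region of a rotating or time-dependent black bounce.

\section{Simpson--Visser Solution}\label{S:SV}

For this model \cite{SV},
\begin{equation}
f=1-\frac{2m}{\Sigma},\qquad \Sigma=\sqrt{r^2+a^2},\qquad m\ge0,\quad a>0.
\end{equation}
The couplings in \eqref{action} are $\omega_Adx^A=C(dv-dr)$ and, from \eqref{ricci}--\eqref{lambda},
\begin{align}
\mathcal R_{AB}dx^Adx^B&=-\frac{2a^2}{\Sigma^4}dr^2-\frac{ma^2}{\Sigma^5}\left(b_2-2\Sigma^2d\Omega^2\right),\\
\omega_{AB}dx^Adx^B&=-\frac{Cmr}{\Sigma^3}\left(dv^2+b_2-2\Sigma^2d\Omega^2\right),\\
\mu&=C^2f-\frac{2Cmr}{\Sigma^3}+\frac{2ma^2}{\Sigma^5}.
\end{align}
In the action, the coordinates are replaced by the corresponding fields.

Here $f'=2mr/\Sigma^3$, $A_1=6mr/\Sigma^3$ and $A_0=3ma^2/\Sigma^5\ge0$. The inequality $|r|/\Sigma^3\le1/(2a^2)$ gives $|f'|\le m/a^2$ and $|A_1|\le3m/a^2$. Also $0<\Sigma''/\Sigma\le1/a^2$. Conditions \eqref{Ccond} therefore hold if
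\begin{equation}
C\ge\frac2a+\frac{3m}{a^2}.
\end{equation}
This covers the regular black hole ($a<2m$), the one-way wormhole ($a=2m$) and the traversable wormhole ($a>2m$), including the Ellis metric $m=0$.

\section{Bardeen-Type Black Bounce}\label{S:BT}

This model \cite{Lobo} has the same $\Sigma$ and $f=1-2mr^2/\Sigma^3$. The tensors $\mathcal R_{AB}$ and $\omega_{AB}$ follow from \eqref{ricci} and \eqref{hess}, and
\begin{equation}
\mu=C^2f+\frac{2Cmr(6a^2-r^2)}{\Sigma^5}+\frac{2ma^2(7r^2-2a^2)}{\Sigma^7}.
\end{equation}
The functions that enter \eqref{HBB} are
\begin{equation}
f'=\frac{2mr(r^2-2a^2)}{\Sigma^5},\qquad A_1=\frac{2mr(3r^2-2a^2)}{\Sigma^5},\qquad A_0=\frac{ma^2(13r^2-2a^2)}{\Sigma^7}.
\end{equation}
They obey $|f'|\le2m/a^2$, $|A_1|\le3m/a^2$ and $A_0\ge-2m/a^3$. Hence $H>0$ everywhere if
\begin{equation}
C\ge\frac2a+\frac{4m}{a^2}.
\end{equation}
In the source of \cite{RS}, the derivative $L_F$ of the electromagnetic Lagrangian has the sign of $A_0$. That source thus has a second wrong-sign kinetic term for $13r^2<2a^2$. The present source has neither of the two.

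\section{Energy conditions and stability}\label{S:EC}

\subsection{Null energy condition}

The Einstein equations fix the total stress tensor, so our source violates the same energy conditions as any other. For $\ell=\partial_r$, we have $\mathcal R(\ell,\ell)=-2\Sigma''/\Sigma<0$ in both models. In the theory of \cite{RS}, this quantity determines the sign of the scalar kinetic term. In \eqref{action}, the mixing with the metric replaces it by
\begin{equation}
H(\ell,\ell)=2C^2-2\Sigma''/\Sigma>0.
\end{equation}
The no-go theorems of \cite{Rubakov,KM,EM} do not apply, because they assume that the scalars depend only on $r$. Our solution is stationary and spherical only up to internal symmetries.

Positivity of $H$ controls short wavelengths. We now show that, in the absence of horizons, instabilities can be excluded at all wavelengths.

\subsection{Energy of the perturbations}

Suppose that $f$ lies between two positive constants. In static coordinates, set
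\begin{equation}
T=Ct,\qquad \sigma=C^2\left(\frac{dr^2}{f^2}+\frac{\Sigma^2}{f}d\Omega^2\right),\qquad \omega=T-\frac12\ln\frac{f}{C^2}.\label{static}
\end{equation}
This choice of $\omega$ replaces the one used above. We assume that the optical metric $\sigma$ has bounded geometry: it is complete, its injectivity radius is positive, and its curvature is bounded together with all derivatives.

Below, $D$, $\Ric$, contractions and spatial integrals refer to $\sigma$, and $(\mathsf S\xi)_{ij}=D_{(i}\xi_{j)}$. By scaling,
\begin{equation}
\varepsilon=\sup\left(|\mathrm{Riem}|+|D\Ric|\right)=O(C^{-2})\qquad (C\to\infty).
\end{equation}
The metric $\hat b=e^{2T}(-dT^2+\sigma)$ has Ricci tensor $\Ric+2\sigma$. We fix $\lambda$ in \eqref{H} by requiring $U=e^{-2T}$. All couplings in \eqref{action} are then independent of $\phi^t$, and
\begin{equation}
H=dT^2+\mathsf H,\qquad \mathsf H=\sigma+\Ric,
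\end{equation}
is positive definite for small $\varepsilon$.

By Theorem 1, we may compute with $\hat S$ in the gauge $\hat\phi^A=x^A$. For
\begin{equation}
\hat g=e^{2T}\left[-\alpha^2dT^2+q_{ij}(dx^i+\beta^idT)(dx^j+\beta^jdT)\right]
\end{equation}
and $\mathcal K=\frac12(\partial_Tq-\pounds_\beta q)$, the ADM Lagrangian density is
\begin{equation}
e^{2T}\sqrt q\left\{\frac1\alpha\left[|\mathcal K|_q^2-(\tr_q\mathcal K)^2-4\tr_q\mathcal K-5+\mathsf H(\beta,\beta)\right]+\alpha\left[R[q]-\tr_q\mathsf H-2\right]\right\}.\label{ADM}
\end{equation}
We write $\ln\alpha=e^{-T}n$, $\beta=e^{-T}N$ and $q=\sigma+e^{-T}k$. The gauge-invariant perturbation of the wormhole is then
\begin{equation}
h_{\mu\nu}dx^\mu dx^\nu=\frac{\sqrt f}{C}\left(-2n\,dT^2+2N_i\,dx^idT+k_{ij}dx^idx^j\right).\label{hnk}
\end{equation}

Expand \eqref{ADM} in $\ln\alpha$. In the part independent of $\alpha$, an integration by parts replaces $-4\tr_q\mathcal K$ by $8$. The terms of this part without $\mathcal K$ or $\beta$ then give $e^{2T}\mathcal P$, where
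\begin{equation}
\mathcal P=\int d^3x\sqrt q\,\left(R[q]-\tr_q\mathsf H+1\right).
\end{equation}
The gradient of $\mathcal P$ is $-\mathcal G$, with $\mathcal G=\Ric[q]-\mathsf H-\frac12q\,(R[q]-\tr_q\mathsf H+1)$, and it vanishes at $q=\sigma$. If $\Ric'$ is the linearized Ricci operator, the linearization of $\mathcal G$ is
\begin{equation}
\mathcal G'k=\Ric'k+k-\tfrac12\sigma\,\mathcal Lk,\qquad \mathcal Lk=\tr(\Ric'k+k)=\dv\dv k-D^2\tr k+\tr k.\label{Gprime}
\end{equation}
The form $Q(k,\bar k)=\frac12\int k\cdot\mathcal G'\bar k$ is symmetric, since it is proportional to the Hessian of $\mathcal P$. Integration by parts gives
\begin{equation}
Q(k,k)=\int\left[\tfrac14|Dk|^2-\tfrac12|\dv k|^2+\tfrac12\dv k\cdot D\tr k-\tfrac14|D\tr k|^2+\tfrac12|k|^2-\tfrac14(\tr k)^2+O(\varepsilon)|k|^2\right].\label{Q}
\end{equation}
With $E=\frac12(\partial_Tk-k)-\mathsf SN$, the quadratic Lagrangian is
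\begin{equation}
L=\int\left[|E|^2-(\tr E)^2+\mathsf H(N,N)+n\left(\mathcal Lk+4\tr E\right)-5n^2\right]-Q(k,k).
\end{equation}
The momentum conjugate to $k$ is $p=E-\sigma\tr E+2n\sigma$, and the equations for $n$ and $N$ read
\begin{equation}
n=\tr p-\tfrac12\mathcal Lk,\qquad \mathsf HN=-\dv p.\label{constraints}
\end{equation}

We call a solution admissible if \eqref{hnk} is smooth and is square integrable on the slices together with its derivatives, locally uniformly in time. Since $L$ has no explicit time dependence, the energy $\mathcal E=\int p\cdot\partial_Tk-L$ of an admissible solution is conserved. Using \eqref{constraints} and writing $x=(k,p)$, we find
\begin{equation}
\mathcal E=\mathcal B(x,x)+\int\left[n^2+\mathsf H(N,N)\right],\label{energy}
\end{equation}
where $\mathcal B$ is the symmetric form
\begin{equation}
\mathcal B(x,\bar x)=\int\left[p\cdot\bar p-\tfrac12\tr p\,\tr\bar p+\tfrac12\left(p\cdot\bar k+\bar p\cdot k\right)\right]+Q(k,\bar k).
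\end{equation}

\subsection{Positivity of the energy}

In the spirit of the transverse-traceless argument of Brill and Deser \cite{BD}, we remove from $x$ a part generated by a vector $\xi$ and a function $u$. Write $x=y+x_0$, with $y=(\gamma,\varpi)$, $x_0=(k_0,p_0)$ and
\begin{equation}
k_0=2\mathsf S\xi+2u\sigma,\qquad p_0=DDu-\sigma D^2u+2u\sigma .
\end{equation}
We fix $\xi$ and $u$ by the conditions
\begin{equation}
\dv\gamma=-2\xi,\qquad \tr\varpi=-2u-\chi,\qquad\text{where }\chi=\tr\gamma.\label{gauge}
\end{equation}
These are the Euler--Lagrange equations of
\begin{equation}
\int\left[|\mathsf S\xi+u\sigma|^2+|\xi|^2+|Du|^2+2u^2-k\cdot\mathsf S\xi-u\tr(p+k)\right].
\end{equation}
For small $\varepsilon$, its quadratic part is coercive in the Sobolev space $H^1$, because
\begin{equation}
2\int|\mathsf S\xi|^2=\int\left[|D\xi|^2+(\dv\xi)^2-\Ric(\xi,\xi)\right].\label{korn}
\end{equation}
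The Lax--Milgram theorem gives a unique solution $(\xi,u)$. By elliptic regularity, all its derivatives are square integrable.

We will compare $\mathcal E$ with the sum of squares
\begin{align}
\mathcal S=\int\Big[&\left|\varpi+\tfrac12\gamma+u\sigma\right|^2+\left(u-\tfrac12\chi\right)^2+\left(n+\tfrac12\chi\right)^2+|N+\xi+Du|^2\nonumber\\
&+|D\xi|^2+|\xi|^2+|Du|^2+u^2+\tfrac14\left(|D\gamma|^2+|\gamma|^2+|D\chi|^2+\chi^2\right)\Big].\label{squares}
\end{align}
Up to numerical factors, $\mathcal S$ bounds the squared $H^1$ norms of $\gamma,\xi,u$, and hence the squared $L^2$ norms of $k,n,N$. We write $\approx$ for equality up to an error of at most a numerical constant times $\varepsilon\mathcal S$. Every term dropped below is a product of two of the quantities $k,N,\gamma,\xi,D\xi,Du$ with a coefficient of order $\varepsilon$, so it is such an error.

The identities $\Ric'(2\mathsf S\xi)=\pounds_\xi\Ric$ and $\Ric'(2u\sigma)=-DDu-\sigma D^2u$ give the exact relations
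\begin{equation}
\mathcal Lk_0=\tr\pounds_\xi\mathsf H-4D^2u+6u,\qquad
\mathcal G'k_0+p_0=\pounds_\xi\mathsf H-\tfrac12\sigma\tr\pounds_\xi\mathsf H+u\sigma.\label{exact}
\end{equation}
We also have $\pounds_\xi\mathsf H=2\mathsf S\xi+\pounds_\xi\Ric$, $\tr p_0=6u-2D^2u$ and $\dv p_0=(2\sigma+\Ric)Du$. For any $\bar x$, it follows that
\begin{equation}
\mathcal B(\bar x,x_0)=\int\left[-\dv\bar p\cdot(Du+\xi)+\tfrac12\bar k\cdot\left(\pounds_\xi\mathsf H-\tfrac12\sigma\tr\pounds_\xi\mathsf H+u\sigma\right)\right].
\end{equation}

Now $\mathcal B(x,x)=\mathcal B(x+y,x_0)+\mathcal B(y,y)$. For $\bar x=x+y$ we have $\bar k=2(\gamma+\mathsf S\xi+u\sigma)$ and, by \eqref{constraints}, $-\dv\bar p=2\mathsf HN+(2\sigma+\Ric)Du$. With \eqref{gauge} and \eqref{korn}, the first term becomes
\begin{equation}
\mathcal B(x+y,x_0)\approx\int\left[2(N+Du)\cdot(Du+\xi)+|D\xi|^2+4|\xi|^2+3u^2+u\chi-\chi\dv\xi\right].\label{part1}
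\end{equation}
Equations \eqref{Q} and \eqref{gauge} give the second term,
\begin{equation}
\mathcal B(y,y)\approx\int\left[\left|\varpi+\tfrac12\gamma\right|^2+\tfrac14\left(|D\gamma|^2+|\gamma|^2-|D\chi|^2\right)-2|\xi|^2+\chi\dv\xi-2u^2-2u\chi-\tfrac34\chi^2\right].\label{part2}
\end{equation}

The negative gradient term is removed by the first constraint in \eqref{constraints}. By \eqref{gauge} and \eqref{exact}, that constraint reads
\begin{equation}
n=u-\tfrac32\chi+\tfrac12D^2\chi-\tfrac12\tr\pounds_\xi\Ric .
\end{equation}
Multiplying by $\chi$ and integrating, we get
\begin{equation}
0\approx\int\left[n\chi-u\chi+\tfrac32\chi^2+\tfrac12|D\chi|^2\right].\label{part3}
\end{equation}
Inserting \eqref{part1} and \eqref{part2} in \eqref{energy} and adding \eqref{part3}, we obtain
\begin{align}
\mathcal E\approx\int\Big[&\left|\varpi+\tfrac12\gamma\right|^2+n^2+n\chi+u^2-2u\chi+\tfrac34\chi^2+|N|^2+2(N+Du)\cdot(Du+\xi)\nonumber\\
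&+|D\xi|^2+2|\xi|^2+\tfrac14\left(|D\gamma|^2+|\gamma|^2+|D\chi|^2\right)\Big].\label{total}
\end{align}
By \eqref{gauge}, $|\varpi+\frac12\gamma+u\sigma|^2=|\varpi+\frac12\gamma|^2-u^2-u\chi$. Expanding the other squares in \eqref{squares} shows that the right side of \eqref{total} is exactly $\mathcal S$. Thus $\mathcal E\ge\frac12\mathcal S$ for large $C$. Together with \eqref{hnk}, this proves our last result.

\medskip
\textit{\textbf{Theorem 3}: Consider a black bounce with $f$ between two positive constants and with an optical metric of bounded geometry. For all sufficiently large $C$, the source \eqref{action} defined by \eqref{static} and $U=e^{-2T}$ has $H>0$. Moreover, there is a constant $c$ such that every admissible linear perturbation satisfies}
\begin{equation}
\|h_{\mu\nu}(t)\|_{L^2}^2\le c\,\mathcal E\qquad\textit{for all }t\in\mathbb R,
\end{equation}
\textit{where $\mathcal E$ is its conserved energy and the components are taken in a static orthonormal frame. In particular, there is no growing mode of any multipole or parity.}
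\medskip

The hypotheses hold for the Simpson--Visser wormholes, $a>2m$, and for the Bardeen-type wormholes, $a>4m/(3\sqrt3)$, whose optical metrics are smooth with two asymptotically Euclidean ends. The proof does not use spherical symmetry. It applies to any static metric whose lapse and optical metric satisfy the same bounds.

\section{Conclusion}\label{S:conclusion}

The necessity of a phantom field established in \cite{RS} is a property of the matter considered there. In general relativity with cubic Galileon matter, the same black bounces have sources whose perturbations all have positive kinetic energy and propagate at the speed of light. The same is true of every globally hyperbolic spacetime. For horizonless black bounces the source can also be made linearly stable. In particular, the instability of the Simpson--Visser wormholes found in \cite{BIK} depends on the source and is not forced by the metric.

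These results have three limits. First, as in earlier reconstructions, the Lagrangian is built for a given metric and contains its parameters. The matter also does not decouple at infinity. In the two models its stress tensor tends to zero, but $\mu\to C^2$, so gravitational waves have mass $C$ there, as \eqref{S2} shows. The construction is therefore an existence result and not an astrophysical model.

Second, with a horizon we have excluded ghosts, gradient instabilities and superluminal propagation, but not growing modes of long wavelength. The choice \eqref{static} is singular at $f=0$, so Theorem 3 does not cover that case.

Third, all statements on perturbations concern the linearized theory around \eqref{bg}. Nonlinear stability, causality on other backgrounds and the existence of an ultraviolet completion remain open.

\begin{thebibliography}{99}
\bibitem{MT} M.~S.~Morris and K.~S.~Thorne, Am. J. Phys. \textbf{56}, 395 (1988).
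\bibitem{Ellis} H.~G.~Ellis, J. Math. Phys. \textbf{14}, 104 (1973); K.~A.~Bronnikov, Acta Phys. Polon. B \textbf{4}, 251 (1973).
\bibitem{SV} A.~Simpson and M.~Visser, JCAP \textbf{02}, 042 (2019).
\bibitem{Lobo} F.~S.~N.~Lobo, M.~E.~Rodrigues, M.~V.~de~S.~Silva, A.~Simpson and M.~Visser, Phys. Rev. D \textbf{103}, 084052 (2021).
\bibitem{BW} K.~A.~Bronnikov and R.~K.~Walia, Phys. Rev. D \textbf{105}, 044039 (2022).
\bibitem{Canate} P.~Ca\~nate, Phys. Rev. D \textbf{106}, 024031 (2022).
\bibitem{Bronnikov} K.~A.~Bronnikov, Phys. Rev. D \textbf{106}, 064029 (2022).
\bibitem{RS} M.~E.~Rodrigues and M.~V.~de~S.~Silva, \textit{Source of black bounces in general relativity}, arXiv:2302.10772.
\bibitem{threeform} F.~S.~N.~Lobo and M.~E.~Rodrigues, arXiv:2606.05508.
\bibitem{shell} E.~L.~B.~Junior \textit{et al.}, arXiv:2608.08208.
\bibitem{cluster} P.~Ca\~nate, J.~Sultana and D.~Kazanas, arXiv:2610.06523.
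\bibitem{Mazza} J.~Mazza, arXiv:2608.02771; H.~Pourjavadi \textit{et al.}, arXiv:2612.34345.
\bibitem{BIK} K.~A.~Bronnikov, R.~Ibadov and J.~Kunz, arXiv:2611.08322.
\bibitem{KGB} C.~Deffayet, O.~Pujol\`as, I.~Sawicki and A.~Vikman, JCAP \textbf{10}, 026 (2010).
\bibitem{Rubakov} V.~A.~Rubakov, arXiv:1601.06566.
\bibitem{KM} R.~Kolevatov and S.~Mironov, arXiv:1607.04099.
\bibitem{EM} O.~A.~Evseev and O.~I.~Melichev, Phys. Rev. D \textbf{97}, 124040 (2018).
\bibitem{Franciolini} G.~Franciolini, L.~Hui, R.~Penco, L.~Santoni and E.~Trincherini, JHEP \textbf{01}, 221 (2019).
\bibitem{MRV} S.~Mironov, V.~Rubakov and V.~Volkova, arXiv:2212.05969.
\bibitem{NN} G.~G.~L.~Nashed and S.~Nojiri, \textit{General geometry realized by four-scalar model and application to $f(Q)$ gravity}, arXiv:2402.12860.
\bibitem{Creminelli} P.~Creminelli, M.~A.~Luty, A.~Nicolis and L.~Senatore, JHEP \textbf{12}, 080 (2006).
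\bibitem{PS} A.~Padilla and V.~Sivanesan, JHEP \textbf{04}, 032 (2013).
\bibitem{AMM} K.~Aoki, Y.~Manita and S.~Mukohyama, arXiv:2110.05510.
\bibitem{Rosen} N.~Rosen, Phys. Rev. \textbf{57}, 147 (1940).
\bibitem{Finsler} P.~Finsler, Comment. Math. Helv. \textbf{9}, 188 (1937).
\bibitem{BE} J.~K.~Beem and P.~E.~Ehrlich, \textit{Conformal deformations, Ricci curvature and energy conditions on globally hyperbolic spacetimes}, Math. Proc. Camb. Phil. Soc. \textbf{84}, 159 (1978).
\bibitem{Muller} O.~M\"uller, arXiv:2102.02795.
\bibitem{BS} A.~N.~Bernal and M.~S\'anchez, Commun. Math. Phys. \textbf{257}, 43 (2005).
\bibitem{BD} D.~R.~Brill and S.~Deser, Ann. Phys. (N.Y.) \textbf{50}, 548 (1968).
\end{thebibliography}

\end{document}
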